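\documentclass{article}
\usepackage{amsmath,amssymb}

\title{An explicit uncountably chromatic graph\\ with small chromatic finite subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\chr{{\rm Chr}}
\newcommand\qed{\hfill$\square$}

\begin{document}
\maketitle

\begin{abstract}
For every function $f:\omega\to\omega$ we define an explicit graph of size
$2^{\aleph_0}$ and chromatic number $\aleph_1$ whose $r$-chromatic subgraphs
have at least $f(r)$ vertices ($r\geq 3$). The proof is short, elementary,
and in ZFC. Hence the continuum hypothesis implies the statement that
Komj\'ath and Shelah proved consistent: such graphs exist with size and
chromatic number $\aleph_1$. The same graph refutes the Taylor conjecture
in ZFC.
\end{abstract}

\section{Introduction}

A graph of uncountable chromatic number has finite subgraphs of arbitrarily
large chromatic number. Erd\H os, Hajnal, and Szemer\'edi \cite{ehsz} asked
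whether the size of its smallest $r$-chromatic subgraph can grow faster than
any prescribed function of $r$. It was known from \cite{eh} that the odd
circuits up to any given length can be avoided, for instance by the Specker
graphs. Their vertices are finite sets of ordinals, and two sets are joined
if they interleave in a prescribed way.

Komj\'ath and Shelah \cite{ks} proved the following consistent with ZFC and
CH: for every $f:\omega\to\omega$ some graph of size and chromatic number
$\aleph_1$ has no $r$-chromatic subgraph on fewer than $f(r)$ vertices
($r\geq3$). They used iterated forcing over a model of $\diamondsuit$.
Lambie-Hanson \cite{lh} then derived this statement from $\diamondsuit$, with
the extra feature that the graphs are Hajnal--M\'at\'e graphs. He also gave
ZFC examples of size $2^{\aleph_1}$. His argument, the simplest earlier one
that we know, combines club guessing, chains of elementary submodels, the
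theorem on odd circuits in Specker graphs (proved in \cite{lhnote}), and a
diagonalization against initial segments of colorings. Lambie-Hanson and
Uhrik \cite{lhu} obtained examples of size $\aleph_1$ by adding a Cohen real
to a model of a weaker guessing principle.

The proof given here uses no forcing, no guessing principle, no elementary
submodels, and no transfinite recursion, and it proves what it needs about
odd circuits. A vertex is a pair consisting of a real and an increasing
$\omega$-sequence of countable ordinals. Two vertices are joined if their
sequences interleave for long enough, where the required length depends on
the place at which the reals first differ. This graph has size $2^{\aleph_0}$
(Theorem 1), so CH alone gives the statement of Komj\'ath and Shelah
(Theorem 2). We do not decide whether size $\aleph_1$ can be had in ZFC, a
question asked in \cite{lh}.

Several ingredients come from the earlier work. Lemma 1 is a variant of the
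Erd\H os--Hajnal theorem on Specker graphs, and following an index along a
walk occurs already in \cite{ks}; see also \cite{lhnote}. The interleaving
step in Lemma 2 is the argument with the quantifier ``for unboundedly many''
used in \cite{ks,lh,lhu}. The plan of coloring small subgraphs with $2^{k+1}$
colors is from \cite{ks}, and splitting the pairs of reals by their first
difference is classical. The simplification comes from two changes. We use
\emph{all} increasing sequences instead of one ladder for each limit ordinal,
which removes club guessing. We also take a product with an uncountable set
of reals, so that the pigeonhole principle does the work previously done by
generic or diagonal choices of edges.

The Taylor conjecture \cite{taylor,ehsh} says that if $X$ is uncountably
chromatic, then there are graphs of arbitrarily large chromatic number all of
whose finite subgraphs occur in $X$. Its consistent failure was shown in
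\cite{ks}. In Section 3, which is not needed for the main result, we observe
that it fails outright (Theorem 3).

\medskip
\noindent{\bf Notation.}
We write ${}^\omega2$ for the set of infinite $0$--$1$ sequences, $a|k$ for
the first $k$ terms of $a$, and $s^\frown\xi$ for the finite sequence $s$
followed by $\xi$. For distinct $a,b\in{}^\omega2$, $\Delta(a,b)$ is the
least $k$ with $a(k)\neq b(k)$. A coloring of the vertices of a graph $X$ is
{\em good} if adjacent vertices get different colors, and $\chr(X)$ is the
least number of colors in a good coloring. Subgraphs need not be induced.
Recall that a graph is bipartite if and only if it has no odd circuit.

\section{A graph on reals and sequences of ordinals}

Let $S$ be the set of strictly increasing functions $x:\omega\to\omega_1$.
For $x,y\in S$ and $1\leq n<\omega$ write $x\to_n y$ if
\[
 x(2j)<y(j)<x(2j+1)\qquad\mbox{for all }j<n.
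\]
As $x$ is increasing, this implies that for every $j<n$
\begin{equation}\label{order}
 x(i)<y(j)\ \mbox{ if } i\leq 2j,\qquad\quad y(j)<x(i)\ \mbox{ if } i>2j.
\end{equation}
Call $x$ and $y$ {\em $n$-linked} if $x\to_n y$ or $y\to_n x$. At most one of
the two holds, as we see by comparing $x(0)$ and $y(0)$. An $n$-linked pair
is also $m$-linked for $1\leq m\leq n$.

Given $f:\omega\to\omega$, define the increasing sequences
\[
 L_k=k+\max\{f(r):r\leq 2^{k+2}\},\qquad n_k=8^{L_k}\qquad(k<\omega),
\]
and fix any $Z\subseteq{}^\omega2$ with $|Z|=\aleph_1$. Our graph $X$ has
vertex set $Z\times S$, and
\[
 \mbox{$(a,x)$ is joined to $(b,y)$}\iff
 \mbox{$a\neq b$ and $x,y$ are $n_{\Delta(a,b)}$-linked.}
\]

\medskip
\noindent{\bf Lemma 1.}
{\em If $\ell$ is odd and $n\geq 8^\ell$, then there are no
$x_0,\dots,x_\ell\in S$ such that $x_\ell=x_0$ and $x_t,x_{t+1}$ are
$n$-linked for all $t<\ell$.}

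\medskip
\noindent{\bf Proof.}
Suppose there are. Call step $t$ {\em forward} if $x_t\to_n x_{t+1}$ and
{\em backward} if $x_{t+1}\to_n x_t$. Since $\ell$ is odd, we may assume,
reversing the sequence if necessary, that there are more forward than
backward steps. For $t\leq\ell$ let $h_t$ be the number of backward steps
minus the number of forward steps among the first $t$ steps. Then $h_0=0$,
$h_\ell\leq-1$, and $-\ell\leq h_t<\ell$. Set
\[
 i_t=(\ell+t)\,2^{\ell+h_t}.
\]
These are natural numbers with $i_t\leq\ell\,4^\ell<n$. We have
$i_t<2i_{t+1}$ at a forward step and $i_{t+1}>2i_t$ at a backward step. In
both cases (\ref{order}) gives $x_t(i_t)<x_{t+1}(i_{t+1})$. Therefore
$x_0(i_0)<x_\ell(i_\ell)=x_0(i_\ell)$. This is impossible, because $x_0$ is
increasing and $i_\ell\leq 2\ell\cdot2^{\ell-1}=i_0$.
\qed

\medskip
Call $A\subseteq S$ {\em thin} if for some $n$ it contains no $n$-linked pair.

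\medskip
\noindent{\bf Lemma 2.}
{\em $S$ is not the union of countably many thin sets.}

\medskip
\noindent{\bf Proof.}
For $e<\omega$ let $A_e\subseteq S$ contain no $m_e$-linked pair. We define
when a finite increasing sequence $s$ of countable ordinals is
{\em $e$-large}. If $s$ has length at least $2m_e$, it is $e$-large if some
member of $A_e$ extends it. For shorter $s$ we use downward induction on the
length: $s$ is $e$-large if $s^\frown\xi$ is $e$-large for uncountably many
$\xi<\omega_1$. In either case,
\begin{equation}\label{small}
 \mbox{if $s$ is not $e$-large, then only countably many $s^\frown\xi$ are
 $e$-large.}
\end{equation}

The empty sequence is not $e$-large. Otherwise, with $m=m_e$, choose
countable ordinals
\begin{multline*}
 u_0<v_0<u_1<u_2<v_1<u_3<\cdots\\
 \cdots<u_{2m-2}<v_{m-1}<u_{2m-1}<v_m<\cdots<v_{2m-1}
\end{multline*}
from left to right, keeping both the sequence of the $u_i$ and the sequence
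of the $v_j$ $e$-large. Each choice has uncountably many candidates, so it
can be made above all earlier choices. Now $(u_0,\dots,u_{2m-1})$ extends to
some $x\in A_e$ and $(v_0,\dots,v_{2m-1})$ extends to some $y\in A_e$. Then
$x\to_m y$, a contradiction.

Starting from the empty sequence, we can thus choose $z(0)<z(1)<\cdots$ in
$\omega_1$ so that no initial segment of $z$ is $e$-large for any $e$. Indeed,
by (\ref{small}) only countably many values are excluded at each step. As
$z|2m_e$ is not $e$-large, $z\notin A_e$. So $z\in S$ lies in none of the
sets $A_e$.
\qed

\medskip
\noindent{\bf Lemma 3.}
{\em $\chr(X)=\aleph_1$.}

\medskip
\noindent{\bf Proof.}
The map $(a,x)\mapsto a$ is a good coloring with $\aleph_1$ colors. Suppose
that $F:Z\times S\to\omega$ is a good coloring. For $i<\omega$ and a finite
$0$--$1$ sequence $s$, let $A_{i,s}$ be the set of those $x\in S$ for which
there are $a,b\in Z$ with
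\[
 a\supseteq s^\frown0,\qquad b\supseteq s^\frown1,\qquad F(a,x)=F(b,x)=i.
\]
These countably many sets cover $S$, since $Z$ is uncountable and so
$a\mapsto F(a,x)$ is not injective for any $x$.

Let $x,y\in A_{i,s}$, and let $k$ be the length of $s$. Take
$a\supseteq s^\frown0$ with $F(a,x)=i$ and $b\supseteq s^\frown1$ with
$F(b,y)=i$. Then $\Delta(a,b)=k$, and $(a,x)$, $(b,y)$ are not joined, as
they have the same color. Hence $x$ and $y$ are not $n_k$-linked. So every
$A_{i,s}$ is thin, contradicting Lemma 2.
\qed

\medskip
\noindent{\bf Lemma 4.}
{\em If $W$ is a set of at most $L_k$ vertices and $a|k$ is the same for all
$(a,x)\in W$, then $W$ induces a bipartite subgraph of $X$.}

\medskip
\noindent{\bf Proof.}
If $(a,x),(b,y)\in W$ are joined, then $\Delta(a,b)\geq k$, so $x$ and $y$
are $n_k$-linked. An odd circuit in $W$ would have length $\ell\leq L_k$, so
$n_k\geq 8^\ell$, and its second coordinates would contradict Lemma 1.
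\qed

\medskip
\noindent{\bf Theorem 1.}
{\em For every $f:\omega\to\omega$ there is a graph $X$ with
$|X|=2^{\aleph_0}$ and $\chr(X)=\aleph_1$ such that}
\begin{enumerate}
\item[(a)] {\em for $3\leq r<\omega$, every $r$-chromatic subgraph has more
than $f(r)$ vertices;}
\item[(b)] {\em for $2\leq r<\omega$, every subgraph on at most $f(r)$
vertices has chromatic number at most $r$.}
\end{enumerate}

\noindent{\bf Proof.}
The graph $X$ above has $\aleph_1^{\aleph_0}=2^{\aleph_0}$ vertices, and
$\chr(X)=\aleph_1$ by Lemma 3. Split any set of at most $L_k$ vertices
$(a,x)$ into $2^k$ parts according to $a|k$. Each part is bipartite by
Lemma 4, so the whole set has a good coloring with $2^{k+1}$ colors. For (a)
apply this to the $k$ with $2^{k+1}<r\leq2^{k+2}$, and for (b) to the $k$
with $2^{k+1}\leq r<2^{k+2}$. In both cases $f(r)\leq L_k$.
\qed

\medskip
\noindent{\bf Theorem 2.}
{\em CH implies that for every $f:\omega\to\omega$ there is a graph $X$ with
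$|X|=\chr(X)=\aleph_1$ satisfying {\rm(a)} and {\rm(b)}. In particular, this
statement is consistent with ZFC and CH, if ZFC is consistent.}

\medskip
\noindent{\bf Proof.}
Under CH the graph of Theorem 1 has size $\aleph_1$. By G\"odel's theorem
\cite{godel}, if ZFC is consistent then so is ZFC together with CH.
\qed

\section{Failure of the Taylor conjecture}

In \cite{ks} a model is constructed with a graph $X$, $|X|=\chr(X)=\aleph_1$,
such that $\chr(Y)\leq\aleph_2$ whenever all finite subgraphs of $Y$ occur in
$X$. A compactness argument gives a bound in ZFC, which under CH is
$\aleph_1$.

\medskip
\noindent{\bf Theorem 3.}
{\em There is a graph $X$ with $|X|=2^{\aleph_0}$ and $\chr(X)=\aleph_1$ such
that $\chr(Y)\leq2^{\aleph_0}$ for every graph $Y$ all of whose finite
subgraphs are isomorphic to subgraphs of $X$.}

\medskip
\noindent{\bf Proof.}
Let $X$ be the graph of Section 2, for any $f$, and let $Y$ be as in the
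statement. For each finite set $T$ of vertices of $Y$, fix an embedding
$\varphi_T$ into $X$ of the subgraph induced on $T$. For $v\in T$ let
$a_T(v)\in{}^\omega2$ be the first coordinate of $\varphi_T(v)$. Choose an
ultrafilter on the family of these sets $T$ which contains $\{T:v\in T\}$ for
every vertex $v$. Define $a(v)\in{}^\omega2$ by requiring, for each
$i<\omega$, that $a(v)(i)=a_T(v)(i)$ for almost all $T$.

Suppose that $a(v)$ is the same for all $v$ in the vertex set $C$ of an odd
circuit of $Y$, and put $k=|C|$. For almost all $T$ we have $C\subseteq T$
and $a_T(v)|k=a(v)|k$ for all $v\in C$. Since $k\leq L_k$, the set
$\varphi_T[C]$ then contradicts Lemma 4. So each of the at most
$2^{\aleph_0}$ fibers of the map $v\mapsto a(v)$ induces a bipartite graph,
and $\chr(Y)\leq2^{\aleph_0}$.
\qed

\begin{thebibliography}{9}

\bibitem{eh} P. Erd\H os, A. Hajnal:
On chromatic number of graphs and set-systems,
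{\sl Acta Math. Acad. Sci. Hungar.} {\bf 17} (1966), 61--99.

\bibitem{ehsh} P. Erd\H os, A. Hajnal, S. Shelah:
On some general properties of chromatic numbers, in:
{\sl Topics in Topology (Keszthely, 1972)},
Colloq. Math. Soc. J. Bolyai {\bf 8}, North-Holland, 1974, 243--255.

\bibitem{ehsz} P. Erd\H os, A. Hajnal, E. Szemer\'edi:
On almost bipartite large chromatic graphs,
{\sl Ann. Discrete Math.} {\bf 12} (1982), 117--123.

\bibitem{godel} K. G\"odel:
{\sl The Consistency of the Continuum Hypothesis},
Ann. of Math. Studies {\bf 3}, Princeton University Press, 1940.

\bibitem{ks} P. Komj\'ath, S. Shelah:
Finite subgraphs of uncountably chromatic graphs,
{\sl J. Graph Theory} {\bf 49} (2005), 28--38; arXiv:math/0212064.

\bibitem{lh} C. Lambie-Hanson:
On the growth rate of chromatic numbers of finite subgraphs,
{\sl Adv. Math.} {\bf 369} (2020); arXiv:1902.08177.

\bibitem{lhnote} C. Lambie-Hanson:
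Disjoint type graphs with no short odd cycles, arXiv:2004.04189.

\bibitem{lhu} C. Lambie-Hanson, D. Uhrik:
Hajnal--M\'at\'e graphs, Cohen reals, and disjoint type guessing,
arXiv:2312.01828.

\bibitem{taylor} W. Taylor:
Atomic compactness and elementary equivalence,
{\sl Fund. Math.} {\bf 71} (1971), 103--112.

\end{thebibliography}

\end{document}
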